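\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\newcommand{\bG}{\mathbf G}\newcommand{\bJ}{\mathbf J}\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\mathbf S}\newcommand{\bM}{\mathbf M}\newcommand{\sF}{\mathscr F}
\newcommand{\CA}{\mathcal A}\newcommand{\CC}{\mathcal C}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\CI}{\mathcal I}\newcommand{\CK}{\mathcal K}
\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}\newcommand{\CS}{\mathcal S}
\newcommand{\CU}{\mathcal U}\newcommand{\BZ}{\mathbb Z}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BH}{\mathbb H}\newcommand{\BP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}\newcommand{\fx}{\mathfrak x}
\newcommand{\wa}{\mathrm{wa}}\newcommand{\an}{\mathrm{an}}\newcommand{\Seq}{\mathbf{Seq}}
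\newcommand{\ul}{\underline}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\coker}{coker}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}
\title[Sheaf cohomology of period domains for arbitrary isocrystals]{On the sheaf cohomology of $p$-adic period domains for arbitrary isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $p$-adic period domain attached to any connected reductive group over $\BQ_p$, any cocharacter and any isocrystal, basic or not. Its cohomology with coefficients in the bundle of a dominant weight is shown to be dual to the homology of an explicit complex of Steinberg type representations. Spenke obtained this for split groups, complete flags and the trivial isocrystal under an unproved hypothesis. For every homogeneous vector bundle we prove that the cohomology is Hausdorff and of finite length, and we express its Jordan--H\"older multiplicities in each degree through algebraic local cohomology. We also find the exact cohomological dimension for algebraic coherent sheaves.
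\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K=\BQ_p$. To a connected reductive group $\bG$ over $K$, a conjugacy class $\{\mu\}$ of cocharacters and a $\bG$-isocrystal $b$, Rapoport and Zink \cite{RZ} attach a period domain $\sF^{\wa}$. It is the open analytic subset of a flag variety $\sF$ formed by the weakly admissible filtrations. The group $J=\bJ(K)$ of automorphisms of the isocrystal acts on it. The best known example is Drinfeld's upper half space, where $\bG=\mathbf{GL}_{n+1}$, $b=1$ and $\sF=\BP^n$.

Schneider and Stuhler \cite{SS} computed the \'etale and de Rham cohomology of that space. For quasi-split groups and basic isocrystals, \'etale cohomology with compact support was determined by Orlik \cite{O1} and by Colmez, Dospinescu, Hauseux and Nizio\l{} \cite{CDHN}. On the coherent side, Orlik \cite{O2} described the sections of all homogeneous bundles on Drinfeld's space, after work of Schneider and Teitelbaum \cite{ST1} on the canonical bundle. See \cite{Li} for positive characteristic and \cite{LSW} for recent duality results. The work closest to ours is that of Spenke \cite{Sp}. He takes $\bG$ split, $b=1$ and $\mu$ regular, and computes the cohomology of the line bundles of dominant weights. His theorem depends on a conjecture about the local cohomology of tubes \cite[Assumption 3.16]{Sp}. The Jordan--H\"older factors of the resulting groups are found there in three examples.

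In this paper the triple $(\bG,\{\mu\},b)$ is arbitrary, subject only to $\sF^{\wa}\neq\emptyset$, and no conjecture is assumed. If $b$ is not basic, then $\bJ$ is a form of a proper Levi subgroup of $\bG$, and the cohomology need not be dual to an admissible representation of $J$ (cf.\ Example \ref{ex}). We therefore use the actions of $J$ and of the Lie algebra $\fg$ of $\bG$ together.

Let $W$ be the absolute Weyl group of $\bG$ and $r$ the $K$-rank of $\bJ/Z(\bG)$. For a dominant weight $\lambda$, let $\CE_\lambda$ be the tensor product of $\omega_\sF$ with the irreducible homogeneous bundle of highest weight $\lambda$. To $w\in W$ we attach a $(\fg,J)$-module $V(w)$ (cf.\ Definition \ref{defV}). It consists of germs of analytic sections of weight $w\cdot\lambda$ along certain compact $J$-orbits in flag varieties of $\bG$, modulo the germs that come from smaller flag varieties.

\begin{theorem}[Theorem \ref{main}]\label{A}
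Suppose that $\mu$ is non-trivial in each $K$-simple factor of $\bG_{\mathrm{ad}}$, and let $i_0=\dim\sF-r$. There is a chain complex
$$C_\bullet:\quad\cdots\longleftarrow\bigoplus_{l(w)=2}V(w)\longleftarrow\bigoplus_{l(w)=1}V(w)\longleftarrow V(e),$$
with $V(e)$ in degree $i_0$, such that $H_i(C_\bullet)\cong H^i(\sF^{\wa},\CE_\lambda)'$ as topological $(\fg,J)$-modules for all $i$.
\end{theorem}

The condition on $\mu$ is a normalization: a factor in which $\mu$ is trivial acts trivially on $\sF$ and has no influence on $\sF^{\wa}$. For $\bG$ split, $b=1$ and $\mu$ regular, $C_\bullet$ is the complex of \cite[Theorem 3.25]{Sp}. So that theorem holds unconditionally.

The next result describes the individual cohomology groups for all homogeneous bundles. Let $\Delta_J$ be the set of simple relative roots of $\bJ$. We construct topologically irreducible $(\fg,J)$-modules $\Pi(N,\Theta)$, indexed by a simple highest weight module $N$ and a subset $\Theta$ of a set $\Delta_N\subset\Delta_J$. For split $\bG$ and $b=1$ they are representations of Orlik and Strauch \cite{OSt}. We also define $\fg$-modules $M^i_\Theta$ of finite length, purely in terms of the algebraic variety $\sF$ (cf.\ Definition \ref{defM}).

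\begin{theorem}[Theorem \ref{JH}]\label{B}
For every homogeneous vector bundle $\CE$ on $\sF$, the space $H^i(\sF^{\wa},\CE)$ is a nuclear Fr\'echet space. Its strong dual is a locally analytic $J$-representation and has finite length as a topological $(\fg,J)$-module. Its Jordan--H\"older factors are among the $\Pi(N,\Theta)$, and
$$\big[H^i(\sF^{\wa},\CE)':\Pi(N,\Theta)\big]=\big[M^i_\Theta:N\big].$$
\end{theorem}

For basic $b$, the module $M^i_\Theta$ is the local cohomology of $\CE$ along one explicit locally closed union of Schubert cells. We do not have a closed combinatorial formula for these algebraic multiplicities in general; see \cite{Pe} for Schubert varieties in Hermitian symmetric spaces.

Finally, let $\bM_1$ be the Levi subgroup of $\bG$ given by the simple roots at which Mazur's inequality is strict. Let $n_1$ and $r_1$ be the analogues of $\dim\sF$ and $r$ for $\bM_1$.

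\begin{theorem}[Theorem \ref{cd}]\label{C}
For $i>n_1-r_1$ we have $H^i(\sF^{\wa},\mathcal G)=0$ for every coherent sheaf $\mathcal G$ on the projective variety $\sF$. On the other hand, $H^{n_1-r_1}(\sF^{\wa},\omega_\sF)\neq0$.
\end{theorem}

Let us indicate the method. As in \cite{O2,Sp}, we resolve the constant sheaf on $\sF^{\wa}$ by Orlik's fundamental complex. For non-basic $b$ the Tits building of $J$ has to be replaced by a finer simplicial complex, and we prove exactness by a Bruhat filtration of it. The terms of the resolution lead to analytic local cohomology along compact families of Schubert varieties. We identify it with a completion of algebraic local cohomology. Since we pass to the limit over all tubes before comparing, we neither need nor decide Spenke's conjecture for a tube of fixed radius. A Schur lemma for the $\Pi(N,\Theta)$ then forces all maps in the resulting spectral sequences to be strict.

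Section \ref{s:pre} contains the preliminaries on local cohomology, period domains, the category $\CO$ and the functor $\CF^J_P$. In Section \ref{s:coh} we construct the fundamental complex, compare algebraic and analytic local cohomology, prove the three theorems and give examples.

\subsection{Notations}
Let $\Gamma$ be the absolute Galois group of $K$ and $L$ a sufficiently large finite extension of $K$. Vector spaces and varieties are over $L$, and analytic spaces are Berkovich spaces. We put $G=\bG(L)$ and $\fg=\operatorname{Lie}\bG_L$, but $J=\bJ(K)$. The letters $B,Q,R$ denote parabolic subgroups of $\bG_L$, and $P$ denotes a parabolic $K$-subgroup of $\bJ$. We use the same letters for their groups of points.

We write $V^*$ for the algebraic dual and $V'$ for the strong dual. We freely use the open mapping, closed graph and Hahn--Banach theorems \cite{S}, and the exact duality between spaces of compact type and nuclear Fr\'echet spaces \cite[\S1]{ST2}.

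\section{Preliminaries}\label{s:pre}

\subsection{Local cohomology}\label{s:loc}
We keep track of topologies through null sequences. This is a small substitute for the condensed formalism of Clausen and Scholze.

Let $\Seq$ be the abelian category whose objects $H$ consist of two vector spaces $H_1,H_0$ and linear maps $\mathrm{ev}_k:H_1\to H_0$, $k\in\mathbb N$. A Fr\'echet space $V$ gives an object $\ul V$, formed by the space $c_0(V)$ of null sequences, $V$ and the evaluations. Call $H$ \emph{separated} if $H_1\to H_0^{\mathbb N}$ is injective. This property passes to subobjects and extensions.

\begin{lemma}\label{seq}
\begin{enumerate}
\item The functor $V\mapsto\ul V$ is fully faithful and preserves short exact sequences.
\item Let $(V^\bullet,d)$ be a complex of Fr\'echet spaces such that $H^i(\ul V^\bullet)$ is separated. Then $d^{i-1}$ has closed image and $H^i(\ul V^\bullet)=\ul{H^i(V^\bullet)}$.
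\end{enumerate}
\end{lemma}
\begin{proof}
A linear map that preserves null sequences is continuous, and null sequences lift along open surjections. This gives (i). In (ii), separatedness says that every null sequence in the image of $d^{i-1}$ lifts to a null sequence. So $V^{i-1}/\ker d^{i-1}$ is homeomorphic to this image, which is therefore closed. Now apply (i).
\end{proof}

Let $\CE$ be a vector bundle on a smooth projective variety $X$. The rule $V\mapsto\ul{\CE(V)}$ on affinoid domains defines a sheaf $\ul\CE$ with values in $\Seq$. It is acyclic on affinoids by Tate's theorem and Lemma \ref{seq}. Every point of $X^{\an}$ has a basis of affinoid neighbourhoods, so its cohomology is the same for the Berkovich topology and the admissible topology. Hence, for $U$ open, $H^i(U,\ul\CE)=H^i(\ul{\check C}^\bullet)$, where $\check C^\bullet$ is the \v Cech complex of a countable admissible affinoid covering. This complex also defines the usual topology on $H^i(U,\CE)$.

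For a bounded complex $A$ of abelian sheaves on $X^{\an}$, put
$$\BH^i(A)=\Ext^i(A,\ul\CE)\in\Seq.$$
If $Z$ is locally closed and $\BZ_Z$ is the constant sheaf on $Z$ extended by zero, then $\BH^i(\BZ_Z)=H^i_Z(X^{\an},\ul\CE)$. Suppose that $A=\varinjlim_{j\in\mathbb N}A_j$, that $\BH^i(A_j)=0$ for $i\ne c$, and that $\BH^c(A_j)=\ul{V_j}$ with transition maps of dense image. Then the Milnor sequence and the topological Mittag-Leffler lemma \cite[$0_{\mathrm{III}}$, 13.2.4]{EGA} give
\begin{equation}\label{ML}
\BH^c(A)=\ul{\varprojlim V_j},\qquad\BH^i(A)=0\quad(i\neq c).
\end{equation}

We will also use the following result of Ringel.

\begin{lemma}[{\cite[1.2]{Ri}}]\label{ringel}
Let $\mathcal X$ be a class of non-zero objects in an abelian category such that every non-zero morphism between two of them is an isomorphism. The objects which have a finite filtration with graded pieces in $\mathcal X$ form a full subcategory closed under kernels, cokernels and extensions. Its simple objects are those of $\mathcal X$.
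\end{lemma}

\subsection{Period domains}\label{s:per}
After $\sigma$-conjugation we may assume that $b$ is $s$-decent. Let $\nu$ be its slope cocharacter. Choose a maximal $K$-split torus $\bS$ and a maximal $K$-torus $\bT\supset\bS$ of $\bJ$. We take $L$ to contain $\BQ_{p^s}$ and to split $\bT$. Then $\sF^{\wa}$ is defined over $L$, and $\bJ_L$ is the centralizer of $\nu$ in $\bG_L$ \cite[1.14, 1.36]{RZ}. Each $\gamma\in\Gamma$ acts on $\bJ(\overline K)$ through its action on $\bG(\overline K)$, followed by an inner automorphism. We fix an invariant inner product on $\bG$ \cite{To}. Thus:
\begin{enumerate}[label=(P\arabic*)]
\item $\Gamma$ acts on $X_*(\bT)_\BR$ by isometries which preserve the roots of $\bG_L$. The fixed space is $X_*(\bS)_\BR$, and it contains $\nu$.
\end{enumerate}

Choose a Borel subgroup $B\supset\bT_L$, with simple roots $\Delta$, fundamental coweights $\varpi_\alpha$ and standard parabolic subgroups $Q_I$. Correcting each $\gamma$ by an element of $W$ gives the usual action of $\Gamma$ which preserves $\Delta$; we call it the $*$-action. For an orbit $a\subset\Delta$, put $\varpi_a=\sum_{\alpha\in a}\varpi_\alpha$. For $\tau\in X_*(\bT)_\BR$, let $Q(\tau)$ be the parabolic subgroup whose roots are those with $\langle\alpha,\tau\rangle\geq0$. We take $\mu$ dominant, so that $\sF=\bG_L/Q(\mu)$.

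For $x\in\sF^{\an}$ and $\tau\in X_*(\bS)_\BR$, put
\begin{equation}\label{slope}
\varphi_x(\tau)=\min_u\,(u\mu-\nu,\tau),
\end{equation}
where $uQ(\mu)$ runs through the $\bT$-fixed points in the closure of the $\bT$-orbit of $x$. This function is positively homogeneous and superadditive. If $\tau$ is dominant for a Borel subgroup $B'\supset\bT_L$, the minimum is attained at the fixed point in the $B'$-orbit of $x$, since $(u\mu,\tau)$ can only grow on the boundary of that orbit. So $\varphi_x$ is linear on each closed Weyl chamber, and $\varphi_{qx}(\tau)=\varphi_x(\tau)$ for $q\in Q(\tau)$. Totaro's theorem (\cite[Theorem 3]{To}, \cite[Theorem 9.7.3]{DOR}) states:
\begin{enumerate}[label=(P\arabic*),start=2]
\item $x\in\sF^{\wa}$ if and only if $\varphi_{jx}(\tau)\leq0$ for all $j\in J$ and $\tau\in X_*(\bS)_\BR$.
\end{enumerate}
Apart from one use of Mazur's inequality in Theorem \ref{cd}, we only need (P1), (P2) and the description of $\bJ_L$ as a centralizer.

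Let $\fa$ be the intersection of $X_*(\bS)_\BR$ with the span of the coroots. It has dimension $r$. Its orthogonal complement in $X_*(\bS)_\BR$ is central. There $\varphi_x$ is linear and independent of $x$, hence zero, as $\sF^{\wa}\neq\emptyset$.

The root hyperplanes divide $\fa$ into relatively open cones $\sigma$. Put $Q_\sigma=Q(\tau)$ for $\tau\in\sigma$, and $P_\sigma=J\cap Q_\sigma$. The facet of the Coxeter fan of $\bG_L$ that contains $\sigma$ is $\Gamma$-stable. So its type $I\subset\Delta$ is $\Gamma$-stable, and $\sigma$ is its fixed locus. Hence $\sigma$ is a simplicial cone, with \emph{generators} $y_a\in W\varpi_a$ indexed by the orbits $a\subset\Delta\setminus I$.

The $J$-conjugates of the $Q_\sigma$ therefore form a simplicial complex under reverse inclusion, with $\bG_L$ as the empty simplex. A simplex of type $I$ has $d(I)=|(\Delta\setminus I)/\Gamma|$ vertices. Simplices with $r$ vertices are called \emph{chambers}. For a vertex $R=jQ(y_a)j^{-1}$ we put
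$$\nu(R)=(\nu,y_a),\qquad\varphi_x(R)=\varphi_{j^{-1}x}(y_a).$$
By (P2), $x\in\sF^{\wa}$ if and only if $\varphi_x(R)\leq0$ for all vertices $R$.

Fix a closed Weyl chamber $\fa^+\subset\fa$ of $\bJ$, with simple relative roots $\Delta_J$ and standard parabolic subgroups $P_\Xi$, $\Xi\subset\Delta_J$. It is a union of cones. Every simplex is $J$-conjugate to $Q_\sigma$ for exactly one $\sigma\subset\fa^+$. So the set $\CK_I\subset G/Q_I$ of simplices of type $I$ is a finite union of compact orbits $J/P_\sigma$. Its subscript $I$ is always $\Gamma$-stable.

\subsection{The category $\CO$}
For a parabolic subgroup $Q$, let $\CO^Q$ be the category of finitely generated $U(\fg)$-modules with a compatible algebraic action of $Q$. This is the category $\CO^{\mathfrak q}_{\mathrm{alg}}$ of \cite{OSt}; its objects have finite length. Let $\fg_0$ be the Lie algebra of a split model of $(\bG_L,\bT_L)$ over $\CO_L$, and put $G_m=\exp(p^m\fg_0)$ for $m\ge2$.

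Let $h\in\fg$ be the sum of the positive coroots. For $M\in\CO^B$, let $M[k]$ be the eigenspace of $h$ with eigenvalue $-k$. It is finite-dimensional, and zero for $k\ll0$. A norm on $M$ is \emph{good} if the $M[k]$ are orthogonal and $\fg$ acts by bounded operators. For example, the $U(\fg_0)$-lattice spanned by finitely many generating weight vectors defines a good norm.

\begin{lemma}\label{growth}
Fix a good norm on $M$. For $\phi\in M^*$ the following are equivalent.
\begin{enumerate}
\item There is a $c$ such that $\|\phi|_{M[k]}\|\leq c^k$ for all large $k$.
\item For each $v\in M$ there is a $c$ such that $|\phi(\fx_1\cdots\fx_tv)|\leq c^{t+1}$ for all $t$ and all $\fx_i\in\fg_0$.
\end{enumerate}
The space $M^\dagger$ of these forms is an exact functor of $M$.
\end{lemma}
\begin{proof}
The norm of $\fx_1\cdots\fx_tv$ grows at most exponentially in $t$, and its degrees grow at most linearly. So (i) implies (ii).

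For the converse, let $\mathfrak i$ be the annihilator of $M$ in the centre of $U(\fg)$. Modulo $\mathfrak n^-U(\fg)$, each central element is congruent to an element of $U(\mathfrak t)$, by the Harish-Chandra homomorphism. The images of the elements of $\mathfrak i$ have only finitely many common zeros, and these are integral weights. Hence there is a monic polynomial $F$ with integer roots such that
$$F(h)=\sum_i\mathfrak y_iu_i\quad\text{on }M.$$
Here the $\mathfrak y_i\in\fg_0$ are negative root vectors, $u_i\in U(\fg)$, and each $\mathfrak y_iu_i$ has weight zero.

Choose $k_0$ with $F(-k)\ne0$ for $k>k_0$. For $v\in M[k]$ and $k>k_0$ we get $v=F(-k)^{-1}\sum\mathfrak y_i(u_iv)$, and each $u_iv$ has smaller degree. By iteration, $v$ is a sum of terms $\mathfrak y_{i_1}\cdots\mathfrak y_{i_t}v'$, where $t\leq k-k_0$, $v'$ has degree at most $k_0$, and
$$\|v'\|\leq c_1^{\,k-k_0}\,\|v\|\prod_{k_0<j\leq k}|F(-j)|^{-1}.$$
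Each linear factor of $F$ contributes a divisor of $(k+c_2)!$ to $\prod F(-j)$. So the right-hand side grows at most exponentially in $k$. The $v'$ lie in a fixed finite-dimensional space, and (ii) implies (i).

By (ii), $M^\dagger$ is independent of the norm and is a left exact functor. A good norm restricts to a good norm on a submodule. Extending a form degree by degree with the same norm gives exactness.
\end{proof}

The exactness is closely related to the results of Schmidt \cite{Sc}. The next observation goes back to F\'eaux de Lacroix \cite{Fe}.

\begin{lemma}\label{weights}
Let $E$ be the $c_0$-direct sum of Banach spaces $E_k$, $k\in\BZ$, and let $h$ act on $E_k$ by $k$. A closed $h$-stable subspace contains all components of its elements.
\end{lemma}
\begin{proof}
Polynomials are dense in $C(\BZ_p,L)$. So the subspace is stable under the operators $\mathbf 1_{k+p^t\BZ_p}(h)$. As $t\to\infty$, they converge pointwise to the projection onto $E_k$.
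\end{proof}

\subsection{The functor $\CF^J_P$}
Let $C^{\an}$ be the sheaf of locally $L$-analytic functions on $G$, with $\fg$ acting through right translations. For $M$ in the category $\CO$ of some Borel subgroup, put $\CS(M)=\mathcal Hom_\fg(M,C^{\an})$. We view a section as a function $f$ with values in $M^*$. Its Taylor expansion is
$$f(g\exp\fx)(v)=\sum_{t\geq0}f(g)(\fx^tv)/t!.$$
By Cauchy's estimates and Lemma \ref{growth}(ii), the map $f\mapsto f(g)$ identifies the stalk at $g$ with $M^\dagger$. So $\CS$ is exact. Left translations give an action of $\fg$ on $\CS(M)$. On the stalk at $g$ it is contragredient to the twist ${}^gM$, on which $\fx$ acts by $\operatorname{Ad}(g^{-1})\fx$.

For compact $\Sigma\subset G$, the germs of analytic functions along $\Sigma$ form a space $\CO(\Sigma)$ of compact type. The space
$$\CS(\Sigma,M)=\Gamma(\Sigma,\CS(M))=\Hom_\fg(M,\CO(\Sigma))$$
is closed in a finite power of $\CO(\Sigma)$, so it is of compact type too. As $\Sigma$ is profinite, it is exact in $M$. The forms $g\otimes v:f\mapsto f(g)(v)$, for $g\in\Sigma$ and $v\in M$, separate points. Hence they span a dense subspace of $\CS(\Sigma,M)'$.

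Let $M\in\CO^Q$. The sections with $f(gq)(v)=f(g)(qv)$ for $q\in Q$ form a $G$-equivariant sheaf $\CS_Q(M)$ on $G/Q$. This identity holds automatically for $q$ near $1$, by the Taylor expansion. So the inverse image of $\CS_Q(M)$ on $G$ is $\CS(M)$. If $M=U(\fg)\otimes_{U(\mathfrak q)}E$, then $\CS_Q(M)$ is the sheaf whose global sections are the locally analytic induction $\Ind_Q^G(E')$.

\begin{definition}
Let $P\subset Q$ and $M\in\CO^Q$. Let $V$ be a smooth representation of $P$ of countable dimension, and $\widetilde V$ the associated locally constant sheaf on $J/P$. We put
$$\CF^J_P(M,V)=\Gamma\big(J/P,\ \CS_Q(M)\otimes\widetilde V\big),$$
where $\CS_Q(M)$ is pulled back along $J/P\to G/Q$. We omit $V$ if it is trivial.
\end{definition}

A continuous section of $J\to J/P$ with image $\Sigma\ni1$ identifies this space with $\CS(\Sigma,M)\otimes V$. So it is of compact type, and the functor is exact in both arguments. By the closed graph theorem, the topology does not depend on the section, and $\fg$ and $J$ act by continuous operators. For $P\subset P'\subset Q$, the projection formula gives $\CF^J_P(M)=\CF^J_{P'}(M,\operatorname{ind}_P^{P'}\mathbf 1)$, with smooth induction. If $\bG$ is split and $b=1$, we recover the functor of \cite{OSt}.

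Let $\CN$ be the set of isomorphism classes of simple $\fg$-modules in the categories $\CO^{Q_\sigma}$, $\sigma\subset\fa^+$. The stabilizer in $G$ of $N\in\CN$ is the largest parabolic subgroup $Q$ with $N\in\CO^Q$. Its intersection with $J$ contains some $P_\sigma$, so it is a standard parabolic subgroup $P_N=P_{\Delta_N}$. Conjugate standard parabolic subgroups are equal, so distinct elements of $\CN$ are not $J$-conjugate.

For $\Xi\subset\Delta_N$, let $v^{P_N}_{P_\Xi}$ be the smooth generalized Steinberg representation. These representations are absolutely irreducible and pairwise non-isomorphic, and those with $\Xi\supset\Xi_0$ are the composition factors of $\operatorname{ind}_{P_{\Xi_0}}^{P_N}\mathbf 1$ \cite[X.4]{BW}. Put
$$\Pi(N,\Xi)=\CF^J_{P_N}\big(N,v^{P_N}_{P_\Xi}\big).$$
The proof of the next result follows the strategy of \cite[\S5]{OSt}, which compares twists of completed simple modules; see also \cite{AS}.

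\begin{proposition}\label{schur}
The $(\fg,J)$-modules $\Pi(N,\Xi)$ are topologically irreducible. A continuous $(\fg,J)$-map $\Pi(N,\Xi)\to\Pi(N',\Xi')$ is zero unless $(N,\Xi)=(N',\Xi')$, and then it is a scalar.
\end{proposition}
\begin{proof}
Let $\Pi=\bigoplus_i\CF^J_{P_{N_i}}(N_i,V_i)$ be a finite sum with distinct $N_i\in\CN$. We show that every closed $(\fg,J)$-stable subspace $\Pi_0$ is of the same form, for subrepresentations of the $V_i$. Applied to subspaces and to graphs, this proves the proposition.

\emph{Step 1: completions.} Let $U_m$ be the completion of $U(\fg)$ for the lattice $U(p^m\fg_0)$. Let $N$ be a simple module in the category $\CO$ of some Borel subgroup. Let $\hat N_m$ be its completion for the lattice $U(p^m\fg_0)v$; the choice of $v\neq0$ does not matter.

The $U_m$-module $\hat N_m$ is simple. Indeed, all Borel subgroups are conjugate under the integral points of our model. So we may assume that $N\in\CO^B$ and that $v$ is a highest weight vector. By Lemma \ref{weights}, a non-zero submodule is dense. It then contains $(1-pu)v$ for some $u$ in the unit ball of $U_m$, and this element generates $\hat N_m$.

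Let $N\not\cong N'$ be two such modules. Their Borel subgroups contain a common split maximal torus. Complete $N$ using a lattice $\fg_0'$ adapted to this torus. All eigenvectors of its Lie algebra in the completion lie in $N$, so the completion receives no non-zero map from $N'$. It receives a non-zero map from $\hat N_m$ once $p^m\fg_0\subset\fg_0'$. Hence $\hat N_m\not\cong\hat N'_m$ for such $m$.

This persists for all larger $m$, because an isomorphism at a higher level gives a non-zero map $N'\to\hat N_m$, which extends to $\hat N'_m$. It also persists if we twist $N$ and $N'$ by elements of $G_{m+2}$, because these act on $U_m$ by inner automorphisms.

\emph{Step 2: $\Pi_0$ is local.} Let $\Sigma$ be the disjoint union of lifts of the spaces $J/P_{N_i}$. To each $g\in\Sigma$ belongs a module $N^g={}^gN_i$, and these are pairwise non-isomorphic. Let $\Sigma_1\subset\Sigma$ be open and closed, and let $f\in\Pi_0$. We claim that $\mathbf 1_{\Sigma_1}f\in\Pi_0$. We may replace the $V_i$ by finite-dimensional subspaces $V_i^0$ that contain the values of $f$.

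By Step 1 and compactness, for $m$ large no $\hat N^g_m$ with $g\in\Sigma_1$ is isomorphic to one with $g\notin\Sigma_1$. For $m$ large we also know that $\Sigma_1$ is a union of sets $\Sigma\cap G_{m+2}g$, that each $f(g)$ extends to $\hat N^g_m$, and that
$$f(\exp(\fx)g)=f(g)\circ\exp(\fx)\qquad(\fx\in p^{m+2}\fg_0).$$
The same holds for $uf$, $u\in U(\fg)$, and for $\mathbf 1_{\Sigma_1}f$.

Let $\psi\in\Pi'$ vanish on $\Pi_0$. Evaluate sections at generators $v$ of the $N_i$, and extend $\psi$ to germs of $V_i^0$-valued functions by Hahn--Banach. Cover $\Sigma$ by disjoint cosets $G_{m+2}g_s$ with $g_s\in\Sigma$. On each of them we apply $\psi$ to the convergent power series $\exp(\fx)v$. This gives vectors $v_s\in\hat N_m^{g_s}\otimes(V^0_i)^*$ such that
$$\psi(f_1)=\sum_sf_1(g_s)(v_s)\qquad\text{for }f_1=uf\text{ and for }f_1=\mathbf 1_{\Sigma_1}f.$$
So the form $(f(g_s))_s$ kills the $U_m$-module generated by $(v_s)_s$. This is a submodule of a semisimple module, so it is the sum of its isotypic parts. It therefore contains the part of $(v_s)_s$ with $g_s\in\Sigma_1$. Thus $\psi(\mathbf 1_{\Sigma_1}f)=0$, which proves the claim.

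\emph{Step 3: stalks.} By Step 2, $\Pi_0$ is the space of sections of a $J$-equivariant subsheaf. It remains to determine its stalk in $N^\dagger\otimes V$ at the base point, for $(N,V)=(N_i,V_i)$. Let $N^\dagger_\rho$ be the Banach space of forms with $\rho^{-k}\|\phi|_{N[k]}\|\to0$.

Take $\phi$ in the stalk, a finite-dimensional $V^0$ and any $\rho$ with $\phi\in N_\rho^\dagger\otimes V^0$. Taylor expansion on a small open and closed neighbourhood of the base point, extended by zero, is a continuous $\fg$-map $N^\dagger_\rho\otimes V^0\to\Pi$. It takes $\phi$ into $\Pi_0$. The restricted dual of $N$ is absolutely simple. So, by Lemma \ref{weights}, the preimage of $\Pi_0$ has the form $N^\dagger_\rho\otimes V^1$. Letting $\rho$ grow, we see that the stalk is $N^\dagger\otimes V^2$ for a subspace $V^2\subset V$. This subspace is $P_N$-stable.
\end{proof}

\begin{corollary}\label{strict}
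Every continuous $(\fg,J)$-map between finite direct sums of spaces $\CF^J_{P_\sigma}(M)$, with $M\in\CO^{Q_\sigma}$, has closed image.
\end{corollary}
\begin{proof}
These spaces have finite filtrations with graded pieces $\Pi(N,\Xi)$. Apply Lemma \ref{ringel} to the $\ul{\Pi(N,\Xi)'}$, in the category of objects of $\Seq$ with actions of $\fg$ and $J$. It shows that the cokernel of the transposed map is separated. We conclude by Lemma \ref{seq} and duality.
\end{proof}

\section{Cohomological computations}\label{s:coh}

\subsection{Setup}
Let $X$ be either $\sF$ or the complete flag variety $\bG_L/B$, and let $n=\dim X$. We pull back $\varphi_x$ and $\sF^{\wa}$ along $\pi:X\to\sF$, and write $X^{\wa}$ for the preimage of $\sF^{\wa}$. We fix a $\bG_L$-equivariant vector bundle $\CE$ on $X$. For dominant $\lambda\in X^*(\bT)$, let $\CE_\lambda$ be the tensor product of $\omega_X$ with the homogeneous bundle whose fibre at the base point is irreducible of highest weight $\lambda$.

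Let $\Sigma\subset G$ be compact and $Z\subset X^{\an}$ locally closed. Extend the constant sheaf on $\{(g,x):x\in gZ\}$ by zero to $\Sigma\times X^{\an}$, and let $\BZ_{\Sigma,Z}$ be its direct image on $X^{\an}$. The stalk at $x$ consists of the compactly supported locally constant functions on $\{g\in\Sigma:x\in gZ\}$. If $Z$ is $Q$-stable, we define $\BZ_{\CK,Z}$ in the same way for compact $\CK\subset G/Q$. It equals $\BZ_{\Sigma,Z}$ for any continuous lift $\Sigma$ of $\CK$.

\subsection{Geometry of the complement of $\sF^{\wa}$}
A \emph{coefficient system} $\CA$ consists of sheaves $\CA_I$ on the $\CK_I$ and compatible maps from the inverse image of $\CA_{I'}$ to $\CA_I$, for $I\subset I'$. After ordering $\Delta/\Gamma$ we obtain a cochain complex with terms
$$\CC^d(\CA)=\bigoplus_{d(I)=d}\Gamma(\CK_I,\CA_I),\qquad0\leq d\leq r.$$
We study it by a Bruhat filtration, in the manner of Borel and Serre \cite{BS}. Let $\tau_0$ lie in an $r$-dimensional cone. Put $Q_0=Q(\tau_0)$ and $P_0=J\cap Q_0$. For a simplex $R$, let $\delta(R)=\dim Q_0/(Q_0\cap R)$.

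\begin{lemma}\label{bruhat}
\begin{enumerate}
\item Every simplex $R$ is a face of exactly one chamber $Q$ with $\delta(Q)=\delta(R)$, called its gate. The gate of $Q(\tau)$ is $Q(\tau+\epsilon\tau_0)$ for small $\epsilon>0$.
\item Every chamber is $P_0$-conjugate to some $Q_\sigma$. Write $\tau_0=\sum t_iy_i$ in the generators of $\sigma$. The simplices with gate $Q_\sigma$ are the faces that contain all $y_i$ with $t_i<0$.
\item The cochains supported in $\{\delta\geq k\}$ form a subcomplex $F^k$ of $\CC^\bullet(\CA)$. For a chamber $Q$, let $\CC_Q^\bullet$ be the finite complex formed by the stalks $\CA_R$ at the simplices $R$ with gate $Q$. If all $\CC^\bullet_Q$ are exact in degree $d$, then so are all $F^k/F^{k'}$, $k<k'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Bruhat decomposition of $J$, every simplex is $P_0$-conjugate to some $Q(\tau)$. A root that vanishes on $\tau_0$ vanishes on $\fa$. So the $Q_0$-orbit of $Q(\tau)$ is a single Schubert cell, and it contains no other $Q(\tau')$. Its dimension $\delta(Q(\tau))$ is the number of roots that are positive on $\tau_0$ and negative on $\tau$.

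This count shows that $\delta$ does not increase on passing to a face. For a chamber $\sigma$ and $\tau\in\overline\sigma$, it shows that $\delta(Q(\tau))=\delta(Q_\sigma)$ exactly when $\tau+\epsilon\tau_0\in\sigma$. The group $Q(\tau+\epsilon\tau_0)$ is generated by $Q(\tau)\cap Q_0$ and the unipotent radical of $Q(\tau)$, and this description is $P_0$-equivariant. Assertions (i) and (ii) follow.

Moreover, a simplex and its gate have the same stabilizer in $P_0$, so their $P_0$-orbits are homeomorphic. The sets $\{\delta\geq k\}$ are open. The finitely many $P_0$-orbits in $\{\delta=k\}$ lie in distinct Schubert cells of dimension $k$, so they are open and closed in this set. Hence $F^k/F^{k+1}$ is a direct sum over the orbits of chambers with $\delta=k$. Each summand consists of the compactly supported sections of a complex of sheaves with stalks $\CC_Q^\bullet$. Taking such sections is exact on a locally profinite space, which gives (iii).
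\end{proof}

For a simplex $Q$, let $Y_Q\subset X$ be the set of points with $\varphi_x(R)>0$ for all vertices $R$ of $Q$. It is a closed $Q$-stable subvariety, and $Y_{\bG_L}=X$. Write $Y_\sigma=Y_{Q_\sigma}$. The sheaves
$$A^d=\bigoplus_{\sigma\subset\fa^+,\ \dim\sigma=d}\BZ_{J/P_\sigma,Y_\sigma}$$
form a $J$-equivariant complex $A$ under the simplicial differential. For basic $b$ this is Orlik's fundamental complex \cite{O1,CDHN}.

\begin{proposition}\label{fund}
The inclusion $\BZ_{X^{\wa}}\subset A^0$ induces a quasi-isomorphism $\BZ_{X^{\wa}}\to A$.
\end{proposition}
\begin{proof}
The stalk of $A$ at $x$ is $\CC^\bullet(\CA)$, where $\CA_I$ is the constant sheaf on the closed set $\{Q\in\CK_I:x\in Y_Q\}$. For $x\in X^{\wa}$ only the empty simplex contributes.

Let $x\notin X^{\wa}$. After translating $x$ by $J$, we find $\tau_0$ in an $r$-dimensional cone with $\varphi_x(\tau_0)>0$. We show that all $\CC_Q^\bullet$ are acyclic. The action of $P_0$ on $x$ does not change $\varphi_x(\tau_0)$, so we may assume $Q=Q_\sigma$. Write $\tau_0=\sum t_iy_i$; no $t_i$ is zero.

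If $\varphi_x(y_i)\leq0$ for some $i$ with $t_i<0$, then $\CC_Q^\bullet=0$. Otherwise $\CC_Q^\bullet$ is, up to shift, the augmented cochain complex of the full simplex on $\{i:t_i>0,\ \varphi_x(y_i)>0\}$. Since $\varphi_x$ is superadditive, and linear on $\overline\sigma$, we have
$$\sum_{t_i>0}t_i\varphi_x(y_i)=\varphi_x\Big(\tau_0+\sum_{t_i<0}|t_i|y_i\Big)\geq\varphi_x(\tau_0)+\sum_{t_i<0}|t_i|\varphi_x(y_i)>0.$$
So this simplex is non-empty, and $\CC^\bullet_Q$ is acyclic. Now apply Lemma \ref{bruhat}.
\end{proof}

For $w\in W$, put $I(w)=\{\alpha\in\Delta:l(s_\alpha w)>l(w)\}$. For $I\subset I(w)$, let $\CK_I(w)\subset\CK_I$ be the set of simplices such that
\begin{equation}\label{cond}
(w\mu,\varpi_a)>\nu(R)\quad\text{for each vertex $R$, where $R$ has type $\Delta\setminus a$.}
\end{equation}
It is a union of $J$-orbits. On $X=\bG_L/B$, let $C_I(w)=Q_IwB/B$. For a simplex $Q=gQ_Ig^{-1}$, the variety $Y_Q$ is the union of those $gC_I(w)$ for which $I\subset I(w)$ and $Q\in\CK_I(w)$.

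The following lemma extends \cite[Lemma 3.24]{Sp} and rests on the same positivity argument.

\begin{lemma}\label{gate}
Suppose that $\mu$ is non-trivial on each $\Gamma$-orbit of components of $\Delta$. Choose $\tau_0$ so that the closure of its cone contains the projection of $-\nu$ to $\fa$. If $R\in\CK_{I'}(w)$ has gate $Q$, of type $I$, then $Q\in\CK_I(w)$.
\end{lemma}
\begin{proof}
We may assume that $R=Q(\tau)$ and $Q=Q(\tau+\epsilon\tau_0)$. The statement does not depend on $B$, so we may also assume $B\subset Q$. The roots in $I$ vanish on $\fa$, and those in $I'\setminus I$ are positive on $\tau_0$. So $\langle\alpha,\nu\rangle\leq0$ for $\alpha\in I'$. As $I'\subset I(w)$, the element $\xi=w\mu-\nu$ satisfies $\langle\alpha,\xi\rangle\geq0$ for $\alpha\in I'$. The same holds for its average $\bar\xi$ under the $*$-action.

Write $\bar\xi=\sum m_\beta\beta^\vee$ modulo the centre. For $\beta\in a$, the coefficient $m_\beta$ has the sign of $(\xi,\varpi_a)$. By \eqref{cond}, $m_\beta>0$ for $\beta\notin I'$, and it suffices to prove this for $\beta\in I'$. For $\alpha\in I'$ we have
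$$\sum_{\beta\in I'}\langle\alpha,\beta^\vee\rangle m_\beta=\langle\alpha,\bar\xi\rangle-\sum_{\beta\notin I'}\langle\alpha,\beta^\vee\rangle m_\beta\geq0.$$
In each component $D$ of $I'$, this inequality is strict for some $\alpha$. That is clear if $D$ is adjacent to $\Delta\setminus I'$. Otherwise $\Gamma D$ is a union of components of $\Delta$ contained in $I(w)$. Then $w$ acts trivially on it, and the assumption on $\mu$ applies. The inverse of an irreducible Cartan matrix has positive entries \cite{LT}, so $m_\beta>0$ on $D$.
\end{proof}

\subsection{Algebraic local cohomology}\label{s:alg}
Let $Z\subset X$ be a Schubert cell of codimension $c$. Its $\bT$-fixed point has a standard open neighbourhood $U\cong\mathbb A^n$. There are $\bT$-eigencoordinates $s_1,\dots,s_{n-c},t_1,\dots,t_c$ on $U$ with $Z=\{t=0\}$, and $\CE|_U$ has a basis of eigenvectors $e_j$. The groups $H^i_Z(X,\CE)$ vanish for $i\neq c$, and $H_Z^c(X,\CE)$ has the basis
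\begin{equation}\label{mon}
s^\alpha t^{-\beta}e_j,\qquad\alpha_i\geq0,\ \beta_i\geq1.
\end{equation}
It is an object of $\CO^B$ (cf.\ \cite[\S\S11--12]{Ke}). The weights of the $s_i$ and $t_i^{-1}$ are negative roots, so the degree $k$ of a monomial is comparable to $|\alpha|+|\beta|$. The algebra $\fg$ acts by differential operators with polynomial coefficients. Hence the norm for which \eqref{mon} is orthonormal is good. By Lemma \ref{growth},
\begin{equation}\label{dagger}
H^c_Z(X,\CE)^\dagger=\big\{\phi:\ |\phi(s^\alpha t^{-\beta}e_j)|\leq\rho^{|\alpha|+|\beta|+1}\text{ for some $\rho$ and all $\alpha,\beta,j$}\big\}.
\end{equation}
For any locally closed $B$-stable $Z$, the groups $H^i_Z(X,\CE)$ are computed by the Cousin complex of the cells in $Z$. So they lie in $\CO^B$, and in $\CO^Q$ if $Z$ is $Q$-stable.

\begin{definition}\label{defM}
For $\Theta\subset\Delta_J$, let $A_\Theta$ be the finite complex of Zariski sheaves on $X$ with
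$$A_\Theta^d=\bigoplus_{\sigma\subset\fa^+,\ \dim\sigma=d,\ P_\sigma\subset P_\Theta}\BZ_{Y_\sigma}$$
and the simplicial differential. We put $M^i_\Theta=\Ext^i_X(A_\Theta,\CE)$.
\end{definition}

These are $\fg$-modules of finite length. If $b$ is basic, then $\fa^+$ is the closure of a single cone, whose rays are indexed by $\Delta_J$. Let $Y_\alpha$ be the variety attached to the ray $\alpha$. Taking stalks shows that $A_\Theta$ resolves a shift of one sheaf $\BZ_{Z_\Theta}$, and
\begin{equation}\label{basic}
M^i_\Theta=H^{i+|\Delta_J\setminus\Theta|}_{Z_\Theta}(X,\CE),\qquad Z_\Theta=\bigcap_{\alpha\notin\Theta}Y_\alpha\setminus\bigcup_{\alpha\in\Theta}Y_\alpha.
\end{equation}

For $I\subset I(w)$, let $M_I(w\cdot\lambda)$ be the parabolic Verma module of highest weight $w\cdot\lambda$, where $\cdot$ is the dot action.

\begin{lemma}[{\cite{MR}, \cite[Lemma 3.10]{Sp}}]\label{MR}
Let $X=\bG_L/B$, let $\lambda$ be dominant and $I\subset I(w)$. Then $H^i_{C_I(w)}(X,\CE_\lambda)$ is $M_I(w\cdot\lambda)$ for $i=n-l(w)$, and zero otherwise.
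\end{lemma}

For $I\subset I'\subset I(w)$, the set $C_I(w)$ is closed in $C_{I'}(w)$. The complement consists of cells of dimension greater than $l(w)$. So the induced map is the natural surjection $M_I(w\cdot\lambda)\to M_{I'}(w\cdot\lambda)$.

\begin{lemma}\label{cube}
Let $I_0\subset I_1\subset I(w)$ be $\Gamma$-stable. The complex
$$M_{I_0}(w\cdot\lambda)\to\bigoplus_{a\subset I_1\setminus I_0}M_{I_0\cup a}(w\cdot\lambda)\to\cdots\to M_{I_1}(w\cdot\lambda)\to0,$$
indexed by the $\Gamma$-stable sets between $I_0$ and $I_1$, is exact except at its first term.
\end{lemma}
\begin{proof}
The module $M_I(w\cdot\lambda)$ is the quotient of $U(\mathfrak n^-)$ by a sum of left ideals $U(\mathfrak n^-)\mathfrak y_\alpha^{k_\alpha}$, $\alpha\in I$. Here $\mathfrak y_\alpha$ is a root vector for $-\alpha$, and $k_\alpha$ does not depend on $I$. Each of these ideals is spanned by a subset of the canonical basis \cite[Theorem 14.3.2]{Lu}. So the complex is a direct sum over the elements of this basis. A non-zero summand is the complex of a Boolean interval with least element $I_0$. It is acyclic unless the interval is $\{I_0\}$.
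\end{proof}

\subsection{Analytic local cohomology}
Let $Z\subset X$ be a locally closed subvariety, $g\in\Sigma$ and $v\in H^i_Z(X,\CE)$. Analytification, translation by $g$ and the restriction $\BZ_{\Sigma,Z}\to\BZ_{gZ}$ give a class $g\cdot v\in\Ext^i(\BZ_{\Sigma,Z},\CE)$.

\begin{proposition}\label{compare}
Let $Z$ be stable under a Borel subgroup and let $\Sigma\subset G$ be compact. There is a unique isomorphism
$$\BH^i(\BZ_{\Sigma,Z})\cong\ul{\CS\big(\Sigma,H^i_Z(X,\CE)\big)'}$$
which takes $g\cdot v$ to $g\otimes v$.
\end{proposition}
\begin{proof}
Uniqueness follows from the density of the span of the $g\otimes v$. By translation we may assume that $Z$ is $B$-stable.

First let $Z$ be a cell of codimension $c$, and put $M=H^c_Z(X,\CE)$. In the coordinates of Section \ref{s:alg}, put
$$Z_j=\{|s_i|<p^j,\ |t_i|\leq p^{-j}\text{ for all }i\}\qquad(j\geq1).$$
This set is closed in the open polydisc of radius $p^j$. Cover its complement in the polydisc by the sets $\{|t_i|>p^{-j}\}$. The resulting \v Cech complex splits according to the signs of the exponents. Hence $\BH^i(\BZ_{Z_j})=0$ for $i\neq c$, and $\BH^c(\BZ_{Z_j})=\ul{H_j}$. Here $H_j$ is the Fr\'echet space of series in the monomials \eqref{mon} which converge for $|s_i|<p^j$ and $|t_i|>p^{-j}$. The module $M$ is dense in $H_j$, and $\bigcup_jH_j'=M^\dagger$ by \eqref{dagger}.

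The set $Z_j\cap Z_{j+1}$ is closed in $Z_j$ and open in $Z_{j+1}$. This gives maps $\BZ_{Z_j}\to\BZ_{Z_{j+1}}$ with colimit $\BZ_Z$. Choose $m_1<m_2<\cdots$ so that $G_{m_j}$ moves the coordinates on the polydisc by less than $p^{-j}$. Then $G_{m_j}$ preserves $Z_j$ and the above covering. Let $\Sigma_j$ be the finite set of cosets $gG_{m_j}$ that meet $\Sigma$. On stalks one checks that
$$\BZ_{\Sigma,Z}=\varinjlim_j\bigoplus_{g\in\Sigma_j}\BZ_{gZ_j}.$$
The transition maps of the system $\bigoplus_{g\in\Sigma_j}gH_j$ have dense image. By \eqref{ML}, $\BH^*(\BZ_{\Sigma,Z})$ is concentrated in degree $c$, where it is $\ul E$ for the Fr\'echet space $E=\varprojlim_j\bigoplus_{g\in\Sigma_j}gH_j$. The classes $g\cdot v$ span a dense subspace of $E$.

We determine $E'$. A form $\phi\in E'$ factors through some level $j$, and it gives functions $g\mapsto\phi(g\cdot v)$ on $\Sigma G_{m_j}$. A continuous form on $H_j$ extends to the sections over an affinoid product of discs and annuli, on which a small $G_m$ acts analytically. So these functions are locally analytic, and they define an element of $\CS(\Sigma,M)$.

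Conversely, let $f\in\CS(\Sigma,M)$ and $g\in\Sigma$. The value $f(g)\in M^\dagger$ lies in some $H_j'$. The section defined by this form has the same value at $g$ as $f$, and hence the same germ. By compactness, $f$ comes from $E'$.

So $E$ and $\CS(\Sigma,M)'$ are Fr\'echet completions of $L[\Sigma]\otimes M$ with the same continuous linear forms. Weakly bounded sets are bounded, and a metrizable locally convex topology is determined by its bounded sets \cite{S}. The two completions therefore coincide.

In general, filter $Z$ by the dimension of its cells. This filters $\BZ_{\Sigma,Z}$. By the first case, $\BH^*(\BZ_{\Sigma,Z})$ is the cohomology of a complex with terms $\ul{\CS(\Sigma,M^c)'}$, where $M^\bullet$ is the algebraic Cousin complex of $Z$. The differentials are continuous by Lemma \ref{seq}. On the classes $g\cdot v$ they are given by the algebraic differentials. So the complex is $\ul{\CS(\Sigma,M^\bullet)'}$, and the exactness of $\CS(\Sigma,-)$ finishes the proof.
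\end{proof}

In particular, for a $Q_\sigma$-stable $Z$ we get
\begin{equation}\label{terms}
\BH^i(\BZ_{J/P_\sigma,Z})\cong\ul{\CF^J_{P_\sigma}\big(H^i_Z(X,\CE)\big)'}.
\end{equation}
This isomorphism is $(\fg,J)$-equivariant. It is compatible with the maps induced by changing $\sigma$ and $Z$, and with connecting maps. Indeed, all these maps are continuous, and the compatibilities hold on the classes $j\cdot v$.

\subsection{Results}
We begin with arbitrary bundles. Here $X=\sF$.

\begin{theorem}\label{JH}
The space $H^i(\sF^{\wa},\CE)$ is a nuclear Fr\'echet space, and its strong dual is a locally analytic $J$-representation. The dual has a finite filtration by closed $(\fg,J)$-stable subspaces whose graded pieces are of the form $\Pi(N,\Theta)$, with $N\in\CN$ and $\Theta\subset\Delta_N$. The piece $\Pi(N,\Theta)$ occurs $[M^i_\Theta:N]$ times.
\end{theorem}
\begin{proof}
\emph{The filtration.} By Proposition \ref{fund}, $H^i(\sF^{\wa},\ul\CE)=\BH^i(A)$. Filter $A$ by its degree. This gives a spectral sequence of objects of $\Seq$ with actions of $\fg$ and $J$. By \eqref{terms}, its first page consists of finite sums of the objects
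$$\ul{\CF^J_{P_\sigma}(H^q_{Y_\sigma}(\sF,\CE))'}.$$
These are successive extensions of the $\ul{\Pi(N,\Xi)'}$. By Proposition \ref{schur} and Lemma \ref{ringel}, so is $\BH^i(A)$, with well defined multiplicities. In particular it is separated, and $H^i(\sF^{\wa},\CE)$ is a Fr\'echet space by Lemma \ref{seq}. The steps of the filtration are successive kernels of continuous surjections onto spaces $\Pi(N,\Xi)'$. So they are closed, and we may dualize.

A covering by Stein open subsets has a nuclear \v Cech complex, which gives nuclearity. A continuous form on $H^i(\sF^{\wa},\CE)$ extends to the cochains of an affinoid covering, and then involves only finitely many affinoids. A small $G_m$ acts analytically on these. So the orbit map of the form is locally analytic.

\emph{The multiplicities.} Fix $\Theta\subset\Delta_J$. We use Lemma \ref{bruhat} for the Tits building of $J$, that is, for the group $\bJ$ and the trivial isocrystal. Choose $\tau_0$ so that $\alpha\in\Delta_J$ is positive on it exactly when $\alpha\in\Theta$. Put $k=\delta(P_\emptyset)$, and let $\CU_\Xi\subset J/P_\Xi$ be the open set where $\delta\geq k$. It contains the base point if and only if $\Xi\subset\Theta$.

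Consider the abelian category of diagrams $D\to D^c\leftarrow M$. Here $D$ is an object of $\Seq$ with actions of $\fg$ and $J$, the map $D\to D^c$ is a morphism in $\Seq$, and $M$ is a $\fg$-module with a linear map to $D^c_0$.

Write $\CU_\Xi$ as a countable disjoint union of compact open sets. Let $\CF^J_{P_\Xi}(M)^c$ be the space of sections supported in $\CU_\Xi$, with the resulting direct sum topology. We obtain diagrams
$$\mathsf D(\Xi,M)=\Big(\ul{\CF^J_{P_\Xi}(M)'}\longrightarrow\ul{(\CF^J_{P_\Xi}(M)^c)'}\longleftarrow M_\Xi\Big),$$
which are exact in $M$. Here $M_\Xi=M$ if $\Xi\subset\Theta$, and $M_\Xi=0$ otherwise. The right arrow is the injection $v\mapsto1\otimes v$.

Let $N\in\CN$ and $\Xi\subset\Delta_N$. The spaces $\CF^J_{P_{\Xi'}}(N)$ with $\Xi\subset\Xi'\subset\Delta_N$ form the cochain complex of a coefficient system. Its last cohomology group is $\Pi(N,\Xi)$. Each complex $\CC_Q^\bullet$ is formed by copies of $N^\dagger$, indexed by a possibly empty Boolean interval with least element $\Xi$. By Lemma \ref{bruhat}, the whole complex, its subcomplex $F^k$ and their quotient are exact except at the last term. So the last cohomology group $\Pi(N,\Xi)^c$ of $F^k$ injects continuously into $\Pi(N,\Xi)$. In particular it is Hausdorff, and all differentials have closed image.

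Dualizing, we obtain an exact sequence of diagrams
\begin{equation}\label{res}
0\to\mathsf E(N,\Xi)\to\mathsf D(\Xi,N)\to\bigoplus_{|\Xi'\setminus\Xi|=1}\mathsf D(\Xi',N)\to\cdots\to\mathsf D(\Delta_N,N)\to0.
\end{equation}
The first two entries of $\mathsf E(N,\Xi)$ are the duals of $\Pi(N,\Xi)$ and $\Pi(N,\Xi)^c$. The third entries in \eqref{res} form the complex of the Boolean interval $[\Xi,\Theta\cap\Delta_N]$. So the third entry of $\mathsf E(N,\Xi)$ is $N$ if $\Xi=\Theta\cap\Delta_N$, and zero otherwise.

The left arrow of $\mathsf E(N,\Xi)$ has dense image, and the right arrow is injective. So a morphism between two such diagrams is determined by its first entry. By Proposition \ref{schur}, Lemma \ref{ringel} applies to the $\mathsf E(N,\Xi)$. By \eqref{res} and descending induction on $\Xi$, the resulting subcategory contains all $\mathsf D(\Xi,N)$. Hence it contains $\mathsf D(\Xi,M)$ whenever $P_\Xi=P_\sigma$ and $M\in\CO^{Q_\sigma}$.

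Finally, let $A^c\subset A$ be the subcomplex of functions with support in the sets $\CU_\Xi$. Evaluation at the base points is a morphism from $A^c$ to the inverse image of $A_\Theta$ on $\sF^{\an}$. We get a diagram
$$\BH^i(A)\longrightarrow\BH^i(A^c)\longleftarrow M^i_\Theta.$$
The filtration by degree gives a spectral sequence converging to it. By Proposition \ref{compare}, its first page consists of sums of the diagrams $\mathsf D(\Xi,H^q_{Y_\sigma}(\sF,\CE))$ with $P_\Xi=P_\sigma$. So our diagram is a successive extension of the $\mathsf E(N,\Xi)$. If $\Theta\subset\Delta_N$, then $\mathsf E(N,\Theta)$ is the only one of them with first entry $\ul{\Pi(N,\Theta)'}$. It is also the only one with third entry $N$. Counting its occurrences gives the formula.
\end{proof}

We turn to the bundles $\CE_\lambda$.

\begin{definition}\label{defV}
Let $\lambda$ be dominant and $w\in W$. For $\Gamma$-stable $I\subset I(w)$, put
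$$\CI_I(w)=\Gamma\big(\CK_I(w),\CS_{Q_I}(M_I(w\cdot\lambda))\big).$$
This is the space of germs along $\CK_I(w)$ of the locally analytic induction from $Q_I$ to $G$ of the dual of the irreducible representation of highest weight $w\cdot\lambda$. These spaces form the cochain complex $\CI^\bullet(w)$ of a coefficient system, and we put
$$V(w)=\coker\Big(\bigoplus_{d(I)=r-1}\CI_I(w)\longrightarrow\bigoplus_{d(I)=r}\CI_I(w)\Big).$$
\end{definition}

By Corollary \ref{strict}, the differentials of $\CI^\bullet(w)$ have closed image. So $V(w)$ is of compact type. If $\bG$ is split and $b=1$, then $V(w)$ is the twisted Steinberg representation of \cite{OSch,Sp} when $(w\mu,\varpi_\alpha)>0$ for all $\alpha\in\Delta$, and it is zero otherwise.

\begin{theorem}\label{main}
Suppose that $\mu$ is non-trivial on each $\Gamma$-orbit of components of $\Delta$. Let $i_0=\dim\sF-r$. The Cousin boundary maps $M_I(w'\cdot\lambda)\to M_I(w\cdot\lambda)$, for $w<w'$ and $l(w')=l(w)+1$, together with restriction of germs, make
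$$C_{i_0-k}=\bigoplus_{l(w)=k}V(w)$$
into a chain complex. Its differentials have closed image, and $H_i(C_\bullet)\cong H^i(\sF^{\wa},\CE_\lambda)'$ as topological $(\fg,J)$-modules.
\end{theorem}
\begin{proof}
We first show that $\CI^\bullet(w)$ is exact in degrees less than $r$. This extends the resolution of Orlik and Schraen \cite[Theorem 4.2]{OSch}. Choose $\tau_0$ as in Lemma \ref{gate}, and let $Q$ be a chamber of type $I_0$. By that lemma, $\CC_Q^\bullet=0$ unless $I_0\subset I(w)$ and $Q\in\CK_{I_0}(w)$. In that case all faces of $Q$ satisfy \eqref{cond}. By Lemma \ref{bruhat}(ii), $\CC_Q^\bullet$ is then obtained by applying the exact functor $(-)^\dagger$ to a complex as in Lemma \ref{cube}. So $\CC_Q^\bullet$ is exact below degree $r$, and Lemma \ref{bruhat}(iii) gives the claim.

Now take $X=\bG_L/B$ and $\CE=\CE_\lambda$. For a simplex $Q=gQ_Ig^{-1}$ and $x\in gC_I(w)$ with $I\subset I(w)$, put $l(Q,x)=l(w)$. The sets $\{l\leq k\}$ are closed, and $l$ does not increase when $Q$ is replaced by a face. If it stays the same, so does $w$. Hence the functions supported in $\{l\geq k\}$ form a subcomplex of $A$. The $k$-th graded piece of this filtration is the direct sum, over the $w$ of length $k$, of complexes with terms
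$$\bigoplus_{I\subset I(w),\ d(I)=d}\BZ_{\CK_I(w),C_I(w)}.$$
By Proposition \ref{compare} and Lemma \ref{MR}, $\BH^*$ of such a term is concentrated in degree $n-k$. There it gives the dual of $\CI^d(w)$, compatibly with the differentials. By the first paragraph,
$$\BH^i(\operatorname{gr}^kA)=\begin{cases}\bigoplus_{l(w)=k}\ul{V(w)'}&i=n-r-k,\\0&\text{otherwise.}\end{cases}$$
So $\BH^*(A)$ is the cohomology of a single complex with these terms. The inclusion $A^r[-r]\subset A$ respects the filtration. Therefore the differentials are induced by the connecting maps for $A^r$, which are the transposes of the maps in the statement.

It remains to pass to $\sF$. Put $c=n-\dim\sF$. By Serre duality and the Borel--Weil--Bott theorem on the fibres, $R^q\pi_*\CE_\lambda$ is the bundle $\CE_\lambda$ of $\sF$ for $q=c$, and zero otherwise. Over an affinoid, the \v Cech complex that computes this direct image is strict, by Kiehl's finiteness theorem. So the same statement holds for $\ul{\CE_\lambda}$, and Proposition \ref{fund} gives
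$$H^i(\sF^{\wa},\ul{\CE_\lambda})=\BH^{i+c}(A)=H^i(\ul{C_\bullet'}).$$
This object is separated by Theorem \ref{JH}. By Lemma \ref{seq}, the complex $C_\bullet'$ has closed images and its cohomology is topologically isomorphic to $H^*(\sF^{\wa},\CE_\lambda)$. Now dualize.
\end{proof}

For the last theorem choose $B$ so that $\nu$ is dominant. Since $\sF^{\wa}\ne\emptyset$, Mazur's inequality $(\mu-\nu,\varpi_a)\geq0$ holds for all orbits $a$ \cite[Theorem 9.5.10]{DOR}. Let $\Delta_1$ be the union of the orbits for which it is strict, and $\bM_1\supset\bT_L$ the Levi subgroup with simple roots $\Delta_1$. Put
$$\sF_1=\bM_1/(\bM_1\cap Q(\mu)),\qquad n_1=\dim\sF_1,\qquad r_1=\dim\Big(\fa\cap\sum_{\alpha\in\Delta_1}\BR\alpha^\vee\Big).$$

\begin{theorem}\label{cd}
For every coherent sheaf $\mathcal G$ on the variety $\sF$ and every $i>n_1-r_1$, we have $H^i(\sF^{\wa},\mathcal G)=0$. Moreover, $H^{n_1-r_1}(\sF^{\wa},\omega_\sF)\neq0$.
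\end{theorem}
\begin{proof}
By ampleness, every $\mathcal G$ is a quotient of a finite sum of line bundles $\CE_\lambda$. The space $\sF^{\wa}$ has finite cohomological dimension. By descending induction on $i$, it suffices to prove the vanishing for the $\CE_\lambda$.

\emph{The case $\Delta_1=\Delta$.} Here $(\mu,\varpi_a)>(\nu,\varpi_a)\geq0$ for all $a$. So Theorem \ref{main} applies and gives the vanishing. We show that $H_{i_0}(C_\bullet)\neq0$ for every dominant $\lambda$.

Every vertex $R$ of type $\Delta\setminus a$ has $\nu(R)\leq(\nu,\varpi_a)$. So $\CK_I(e)=\CK_I$ for all $I$. The function $\delta$ takes its maximal value $k$ only on chambers. Hence $F^k\subset\CI^\bullet(e)$ is concentrated in degree $r$. It injects into $V(e)$, because $\CI^\bullet(e)/F^k$ is exact in degree $r-1$ by the proof of Theorem \ref{main}. Now $F^k$ contains non-zero sections of the subsheaves $\CS_{Q_I}(L(\lambda))$, where $L(\lambda)$ is the finite-dimensional simple quotient of $M_I(\lambda)$. These sections are cycles, since $\Hom_\fg(M_I(w\cdot\lambda),L(\lambda))=0$ for $w\neq e$.

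\emph{The general case.} We use a Hodge--Newton reduction; compare \cite{Ch}. Let $\bar\mu$ be the average of $\mu$ under the $*$-action. Modulo the centre, $\bar\mu-\nu=\sum_{\beta\in\Delta_1}m_\beta\beta^\vee$ with $m_\beta>0$. Let $\Delta_2$ be the set of $\alpha\in\Delta\setminus\Delta_1$ with $\langle\alpha,\nu\rangle=0$. For such $\alpha$ we have
$$0\leq\langle\alpha,\bar\mu\rangle=\sum m_\beta\langle\alpha,\beta^\vee\rangle\leq0.$$
So $\Delta_2$ is orthogonal to $\Delta_1$ and to $\mu$.

Let $z$ be a cocharacter that is a positive multiple of $\sum_{\alpha\notin\Delta_1\cup\Delta_2}\varpi_\alpha$. Its centralizer $\bM$ contains $\bJ_L$, and $\bM/(\bM\cap Q(\mu))=\sF_1$. The action of $\Gamma$ differs from the $*$-action by elements of $W$ that fix $\nu$. Hence it fixes $z$ and preserves the roots of $\bM_1$. In particular $z\in\fa$, and $\bJ_L\cap\bM_1$ comes from a $K$-subgroup $\bJ_1$ of $\bJ$.

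We have $(\mu-\nu,z)=0$. So $\varphi_x(-z)\geq0$, with equality exactly on the open $Q(-z)$-orbit $U\subset\sF$. Thus $\sF^{\wa}\subset U^{\an}$. The map
$$q:U\to\sF_1,\qquad q(x)=\lim_{t\to0}z(t)^{-1}x,$$
is an $\bM$-equivariant fibration in affine spaces. For $x\in U^{\an}$, formula \eqref{slope} gives $\varphi_x(\tau)\leq\varphi_{q(x)}(\tau)=\varphi_x(\tau-tz)$ for $t\gg0$. By (P2),
$$\sF^{\wa}=q^{-1}(\sF_1^{\wa}),\qquad\text{where }\sF_1^{\wa}=\sF_1^{\an}\cap\sF^{\wa}.$$
The normal subgroup of $\bJ$ with simple roots $\Delta_2$ acts trivially on $\sF_1$, and its cocharacters are orthogonal to $\mu$ and $\nu$. So $\sF_1^{\wa}$ is described by (P2) for the pair $(\bM_1,\bJ_1)$. This pair satisfies (P1), has rank $r_1$, and falls under the first case.

For a homogeneous bundle $\CE$, decompose $q_*(\CE|_U)=\bigoplus_k\CE_k$ into weight spaces for $z$. The $\CE_k$ are vector bundles on $\sF_1$. Cover $\sF_1^{\wa}$ by affinoids over which $q$ is trivial. Their preimages are quasi-Stein, and every section of $\CE$ on such a preimage is the convergent sum of its weight components. So the groups $H^i(\sF_1^{\wa},\CE_k)$ are direct summands of $H^i(\sF^{\wa},\CE)$ and span a dense subspace. They vanish for $i>n_1-r_1$ by the first case. Since $H^i(\sF^{\wa},\CE)$ is Hausdorff by Theorem \ref{JH}, it vanishes too.

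For $\CE=\omega_\sF$, the extreme weight space is $\omega_\sF|_{\sF_1}$. The normal bundle of $\sF_1$ is generated by global sections. So this restriction is the bundle $\CE_\lambda$ of $\sF_1$ for an $\bM_1$-dominant $\lambda$. By the first case its cohomology in degree $n_1-r_1$ is non-zero.
\end{proof}

\begin{example}\label{ex}
\begin{enumerate}[label=\alph*)]
\item Let $\bG=\mathbf{GL}_2$, $\mu=(k,0)$ and $b=\operatorname{diag}(p^s,p^{k-s})$ with $k/2<s<k$. Then $J=K^\times\times K^\times$, $r=1$ and $\sF^{\wa}=\mathbb G_m^{\an}$. There are two vertices, $0$ and $\infty$. For $\lambda=0$, the complex $C_\bullet$ reduces to
$$V(e)=(\CO_{\BP^{1,\an},0}\oplus\CO_{\BP^{1,\an},\infty})/L,$$
which is dual to $\Omega^1(\mathbb G_m^{\an})$ by residues. The forms $t^m\,dt/t$ are eigenvectors for infinitely many characters of $\BZ_p^\times$ that lie in one affinoid of the character variety. This cannot happen in a coadmissible module. So $V(e)$ is not admissible as a representation of $J$.

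\item Let $\bG=\mathbf{GL}_d$ and $\mu=(k,0,\dots,0)$. Let the isocrystal be the sum of two simple isocrystals with distinct positive slopes and total degree $k$. Then $\sF^{\wa}$ is the analytification of the complement $U$ of two disjoint linear subspaces in $\BP^{d-1}$. Here $\Delta_1=\Delta$ and $r=1$, so the cohomological dimension is $d-2$. Moreover $\Delta_J=\emptyset$ and $M_\emptyset^i=H^i(U,\CE)$. So the factors of $H^i(\sF^{\wa},\CE)'$ correspond to those of the algebraic cohomology of $U$.

\item Let $\bG=\mathbf{GL}_4$ and $b=1$, and let $\mu$ be regular with sum zero and three positive entries. The non-empty sets $Z_\Theta$ in \eqref{basic} are the preimages of the four Schubert cells of $\BP^3$, and $|\Theta|$ is the dimension of the cell. The local cohomology of $\CE_\lambda$ along $Z_\Theta$ lies in degree $6-|\Theta|$. By Theorem \ref{JH}, $H^i(\sF^{\wa},\CE_\lambda)=0$ for $i\neq3$. This agrees with the computer-assisted calculation in \cite[Example 3.30\,a)]{Sp}.
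\end{enumerate}
\end{example}

\end{document}
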